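# On the Exact Domains of Continuity for Separately Convex Preferences and Correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ghosh, Khan and Uyanik prove an open graph theorem for separately convex correspondences whose range is an open convex set or a box in $\mathbb R^n$. We find all convex ranges for which the theorem holds, allowing each coordinate to lie in a locally convex space. They are the finite-dimensional sets that are relatively open in a product of locally polyhedral sets. With scalar coordinates, the same condition is necessary and sufficient for the Euclidean equivalence theorems on ordered preferences. For relations on metrizable spaces, barrelledness takes the place of finite dimension, within a class of convex sets that contains all closed, all open and all finite-dimensional ones. This answers a question of Bergstrom, Parks and Rader for that class. In particular, Shafer's lemma holds on every Banach space and fails on the positive cone of every infinite-dimensional Banach lattice.

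*Key Words:* Separate convexity, open graph property, locally polyhedral set, barrelled space

*JEL Classification:* C60, D01

> *… the assumption that the graph of the strict preference relation P is an open set. We show when this condition is satisfied and when it is not.*
> Bergstrom, Parks and Rader (1976)

## 1 Introduction

Continuity of a strict preference relation can mean that its sections are open or, more strongly, that its graph is open. Shafer (1974) and Bergstrom, Parks and Rader (1976) showed that the two requirements agree on $\mathbb R^n_+$ when the upper sections are convex. We call this *Shafer's lemma*. The latter authors asked what happens on other convex sets and in infinite dimensions. Yamazaki (1983) extended the lemma to sets in which every point has a polytope as a neighbourhood.

Ghosh, Khan and Uyanik (2023), henceforth GKU, require convexity only in one coordinate at a time. Their Theorem 4 obtains an open graph when the range is a convex subset of $\mathbb R^n$ that is open or a product of intervals (their property A). Their Theorem 5 treats fully convex values in an open set or a polyhedron (property B). Their Theorems 2 and 3 use property A for complete and transitive preferences. Examples, among them a quarter disk and a Hilbert space with its weak topology, show that these hypotheses cannot just be deleted. The present paper replaces them with a necessary and sufficient condition, property C below, and makes three contributions.

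The *first* concerns ordered preferences. Theorem 1 shows that GKU's Theorems 2 and 3 hold on a convex set exactly when it is the intersection of an open set with a box. The same sets are the exact convex domains of the theorem of Young (1910) and Kruse and Deely (1969) on separately monotone functions.

The *second* concerns correspondences on arbitrary topological spaces, the setting of GKU's Theorems 4 and 5. Theorem 2 contains both results and their converse, with no hypothesis on the range beyond convexity. Proposition 1 weakens even that hypothesis when the coordinates are scalar.

The *third*, and the main one, concerns infinite dimensions. Theorem 3 characterizes the open graph property for relations on metrizable spaces. The ranges it admits can be infinite-dimensional, so Yamazaki's condition is not needed. However, they must be described locally by finitely many inequalities, which excludes the usual consumption sets of infinite-dimensional economies.

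Our sufficiency argument combines Shafer's use of finitely many vertices, the coordinate-by-coordinate induction of GKU, and the Banach–Steinhaus theorem. The last is used as in the classical results on bilinear maps and on families of convex functions (see Cobzaş, 2016). Related sufficient conditions appear in Grushka (2018) and Uyanik and Khan (2024). The closest antecedents of our necessity results are the converses of the theorem of Gale, Klee and Rockafellar (1968) due to Howe (1988) and Ernst (2013, 2017). Ernst (2017) proves that all lower semicontinuous convex functions on a closed convex set spanning a Banach space are continuous at a boundary point if and only if the set is polyhedral there. Those results concern convex functions rather than correspondences, and we do not use them.

*Plan of the paper.* Section 2 treats ordered preferences and Section 3 treats correspondences. Section 4 records what remains open. Section 5 contains the proofs.

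## 2 Continuity of Separately Convex Preferences

Let $E=E_1\times\dots\times E_n$ be a product of real Hausdorff locally convex spaces. Let $Y\subseteq E$ be non-empty, with the relative topology, and let $Y_i$ be its projection on $E_i$. The *sections* of $Y$ are the sets $Y_{i,y}=\{z\in Y\mid z_{-i}=y_{-i}\}$. A set $A\subseteq Y$ is *separately convex* if every $A\cap Y_{i,y}$ is convex, and *separately open* if every $A\cap Y_{i,y}$ is open in $Y_{i,y}$. It is *separately convex in $n-1$ indices* if one index $i$ is exempted. The *direction space* of a convex set $Z$ is $\operatorname{span}(Z-Z)$.

**Definition 1.** A convex set $Z$ is *locally polyhedral* if each of its points has a neighbourhood $U$ such that $Z\cap U=\operatorname{aff}Z\cap H\cap U$, where $H$ is an intersection of finitely many (possibly no) closed half-spaces.

**Property C:** *The convex set $Y$ is open in $Y_1\times\dots\times Y_n$, and each $Y_i$ is locally polyhedral.*

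When every $E_i$ is $\mathbb R$, property C says that $Y$ is the intersection of an open set with a product of intervals. When $n=1$, it says that $Y$ is locally polyhedral.

We follow GKU's terms for a complete and transitive relation $\succsim$ on $Y$. Its upper and lower sections are $\{y\mid y\succsim x\}$ and $\{y\mid x\succsim y\}$. It is *lower continuous* if its lower sections are closed, and *lower separately continuous* if their complements are separately open. It is *graph continuous* if it is closed in $Y\times Y$, and *order dense* if $x\succ y$ implies $x\succ z\succ y$ for some $z$. It is *restricted solvable* if, whenever $a\succsim x\succsim b$ with $a,b$ in one section of $Y$, that section contains a point indifferent to $x$.

**Theorem 1.** *Let $E_i=\mathbb R$ for all $i$, and let $Y$ be convex. The following are equivalent.*

*(a) $Y$ has property C.*

*(b) Every function $Y\to\mathbb R$ that is continuous and monotone on each section of $Y$ is continuous.*

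*(c) Every complete, transitive and lower separately continuous relation on $Y$ whose upper sections are separately convex in $n-1$ indices is lower continuous.*

*(d) Every complete, transitive, order dense and restricted solvable relation on $Y$ with separately convex upper and lower sections is graph continuous.*

Statements (c) and (d) are the non-trivial halves of GKU's Theorems 2 and 3.

**Example 1.** Let $n\ge2$ and let $p$ be a strictly positive price vector. The set $\{y\in\mathbb R^n_+\mid p\cdot y<1\}$ has neither property A nor property B, but it has property C. The budget set $\{y\in\mathbb R^n_+\mid p\cdot y\le1\}$ does not have property C, so (b), (c) and (d) all fail on it.

## 3 Continuity of Separately Convex Correspondences

Let $X$ be a topological space. Call $F:X\twoheadrightarrow Y$ *admissible* if its values are separately convex and separately open, and its lower sections $F^{-1}(y)=\{x\mid y\in F(x)\}$ are open. A relation on $Y$ is identified with the correspondence $P:Y\twoheadrightarrow Y$ of its upper sections.

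### 3.1 Open Graph Property on Arbitrary Domains

**Theorem 2.** *Let $Y\subseteq E$ be convex. Every admissible correspondence from every topological space into $Y$ has an open graph if and only if $Y$ is finite-dimensional and has property C. For such $Y$, separate openness of the values may be weakened to openness along every line contained in a section of $E$.*

With $E_i=\mathbb R$ this is the exact form of GKU's Theorem 4, and with $n=1$ it is the exact form of their Theorem 5. It also covers mixed cases, such as products of simplices of mixed strategies. With scalar coordinates the range need not be convex.

**Proposition 1.** *Let $E_i=\mathbb R$ for all $i$, and let $Y$ be a separately convex subset of $\mathbb R^n$. Every admissible correspondence from every topological space into $Y$ has an open graph if and only if each point of $Y$ has a neighbourhood in $Y$ that is a finite union of products of compact intervals.*

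### 3.2 Open Graph Property on Metrizable Spaces

For a preference relation the domain is $Y$ itself, and Theorem 2 no longer decides the matter. Recall that a locally convex space is *barrelled* if every closed, convex, symmetric and absorbing set is a neighbourhood of $0$. Fréchet spaces, and hence Banach spaces, are barrelled.

Adapting Jameson (1972), call a convex set $Y$ *CS-closed* if it contains every point of $\operatorname{aff}Y$ of the form $\sum_{k\geq1}\lambda_ky^k$, where $y^k\in Y$, $\lambda_k\ge0$ and $\sum\lambda_k=1$. Closed convex sets, open convex sets, finite-dimensional convex sets and affine subspaces are all CS-closed.

**Theorem 3.** *Let each $E_i$ be metrizable, and let $Y\subseteq E$ be convex and CS-closed. The following are equivalent.*

*(a) Every admissible correspondence from a first countable space into $Y$ has an open graph.*

*(b) Every admissible, asymmetric and transitive relation on $Y$ has an open graph.*

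*(c) $Y$ has property C, and the direction space of each $Y_i$ is barrelled.*

*If $\operatorname{aff}Y$ is closed, (b) may be restricted to relations with open upper sections.*

The case $n=1$ answers the question of Bergstrom, Parks and Rader.

**Corollary 1.** *Let $Y$ be any convex subset of a Euclidean space, or any closed convex subset of a Fréchet space. Shafer's lemma holds on $Y$ if and only if $Y$ is locally polyhedral.*

Thus Yamazaki's condition is necessary in finite dimensions. In infinite dimensions it is not: the lemma holds on every Banach space, on its polyhedra, and on the closed unit ball of $c_0$.

**Corollary 2.** *In a metrizable locally convex space, Shafer's lemma fails on every infinite-dimensional compact convex set, and on every infinite-dimensional closed convex cone that contains no line. The assertion about cones also holds in any Hausdorff locally convex topology coarser than a norm topology.*

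This covers the positive cones of the infinite-dimensional spaces $L^p$ in their norm and weak topologies, and that of $L^\infty$ in its weak\* and Mackey topologies.

**Corollary 3.** *Let each $E_i$ be metrizable, and let $Y$ satisfy (c) of Theorem 3. Every separately open subset of $Y$ that is separately convex in $n-1$ indices is open. Consequently, statement (c) of Theorem 1 holds on $Y$.*

GKU's Theorem 2 therefore extends to products of Banach spaces. The failure in their Hilbert space example comes from the weak topology, and it disappears under the norm topology.

The next example shows the device behind our necessity proof.

**Example 2.** Let $Y=\ell^p_+$ and
$$S_k=\Big\{w\in Y \;\Big|\; w_k\ge \tfrac1k+\sum_{j>k}j\,w_j\Big\}.$$
Each $S_k$ is closed, has a convex complement, and contains $e_k/k$, which tends to $0$. A point of $S_k$ has $jw_j\to0$, so it lies in only finitely many $S_j$. On $\mathbb N\cup\{\infty\}$, put $F(k)=Y\setminus S_k$ and $F(\infty)=Y$. This correspondence has open sections and convex values, but its graph is not a neighbourhood of $(\infty,0)$.

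**Example 3.** CS-closedness cannot be dropped from Theorem 3. Let $n=1$, let $\varphi$ be a discontinuous linear functional on a Banach space $E$, and let $Y=\{\varphi>0\}$. This set has empty interior in $\operatorname{aff}Y=E$, so it is not locally polyhedral. Nevertheless, it satisfies (a), as verified in Section 5.

## 4 Concluding Remarks

Theorems 1 and 2 leave no convex set undecided. Theorem 3 falls short of that in two respects.

First, we do not classify the convex sets that are not CS-closed. Example 3 shows that the same classification would be false for them. Lemmas 4 and 5 below still show that (b) forces the closure of $Y$ in $\operatorname{aff}Y$ to be polyhedral near every point of $Y$.

Second, we have no characterization for relations on non-metrizable spaces. There, Theorem 2 gives a sufficient condition and Corollary 2 excludes the usual positive cones.

## 5 Proofs of the Results

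We begin with Lemma 1, which supplies the sufficiency statements, and then follow the order of the text. Theorem 1 uses Corollary 3, which rests on Lemma 1 alone. Theorem 2 uses Theorem 3, whose proof is independent of it. For standard facts on locally convex spaces, see Schaefer (1971). In particular, quotients of barrelled spaces are barrelled, and a pointwise bounded family of continuous linear functionals on a barrelled space is equicontinuous.

A *polyhedral cone* in a subspace $M$ is a set $\{d\in M\mid g_1(d),\dots,g_m(d)\ge0\}$, where the $g_j$ are non-zero continuous linear functionals on $M$. If the cone spans $M$, each $g_j$ is positive at one of its points, and all are positive at the sum of these points. Hence a locally polyhedral set has non-empty interior in its affine hull.

A convex set $Y$ has property C provided that each $y\in Y$ has a neighbourhood $U$ with
$$Y\cap U=(y+K_1\times\dots\times K_n)\cap U,\tag{1}$$
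where $K_i$ is a polyhedral cone in a subspace of $E_i$. Indeed, convexity gives $Y\subseteq y+\prod K_i$. Taking $U=\prod U_i$, we get $Y_i\cap U_i=(y_i+K_i)\cap U_i$ and $Y\cap U=(\prod Y_i)\cap U$.

**Lemma 1.** *Let $Y$ have property C, and let $F:X\twoheadrightarrow Y$ have open lower sections and separately convex values. Then $F$ has an open graph in each of the following cases.*

*(i) $Y$ is finite-dimensional, and the values are open along lines contained in sections of $E$.*

*(ii) $X$ is first countable, the $E_i$ are metrizable, the direction spaces of the $Y_i$ are barrelled, and the values are separately open.*

*Proof.* First let $n=1$. Take $(x,y)$ in the graph and translate so that $y=0$. Let $M=\operatorname{span}Y$. For some open convex neighbourhood $U$ of $0$ we have $Y\cap U=K\cap U$, where $K=\{d\in M\mid g_1(d),\dots,g_m(d)\ge0\}$.

In case (i) put $L=\{0\}$, and in case (ii) put $L=\bigcap_j\ker g_j$. Then $M=L\oplus N$ topologically for a finite-dimensional $N$, and $K=L+(K\cap N)$. In case (ii), $L\cong M/N$ is barrelled.

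Intersecting $K\cap N$ with a small cube gives a polytope $Q\subseteq U$ that is a neighbourhood of $0$ in $K\cap N$. After scaling $Q$ down, its vertices lie in $F(x)$. Since lower sections are open and values are convex, $Q\subseteq F(x')$ for all $x'$ near $x$.

We claim that some neighbourhood $W$ of $0$ in $L$ satisfies $W\subseteq F(x')$ for all $x'$ near $x$. This is clear in case (i). If it fails in case (ii), there are $x^k\to x$ and $d^k\to0$ in $L$ with $0\in F(x^k)$ and $d^k\notin F(x^k)$. The set $C_k=F(x^k)\cap L\cap U$ is an open convex neighbourhood of $0$ in $L$. So there is a continuous linear functional $f_k$ on $L$ with $f_k<1$ on $C_k$ and $f_k(d^k)\ge1$.

For $d\in L$, choose $\varepsilon>0$ with $\pm\varepsilon d\in F(x)\cap U$. Then $\pm\varepsilon d\in C_k$ for large $k$. Thus $(f_k)$ is pointwise bounded, hence equicontinuous, and $f_k(d^k)\to0$. This contradiction proves the claim.

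By convexity, $\frac12(W+Q)\subseteq F(x')$ for all $x'$ near $x$. This set is a neighbourhood of $0$ in $K$, and hence in $Y$, which settles the case $n=1$.

For general $n$, since $Y$ is open in $\prod Y_i$, we may regard $F$ as a correspondence into $\prod Y_i$. We show by induction on $j$ that, for fixed $y_{j+1},\dots,y_n$, the set
$$\{(x,y_1,\dots,y_j)\mid y\in F(x)\}$$
is open in $X_j=X\times Y_1\times\dots\times Y_j$. For $j=0$ it is a lower section. For $j\ge1$ it is the graph of a correspondence $X_{j-1}\twoheadrightarrow Y_j$, whose lower sections are open by the induction hypothesis. In case (ii), $X_{j-1}$ is first countable. So the case $n=1$ applies. ∎

*Proof of Theorem 1.* Assume (a). Corollary 3 gives (c). Applied to the sets $\{u>t\}$ and $\{u<t\}$, it also gives (b).

For (d), suppose that $p^k\to p$ within a section and that $p^k\succsim x\succ p$. Choose $x'$ with $x\succ x'\succ p$, and $q\sim x'$ in that section. For large $k$, either $p^k$ lies between $p$ and $q$, or $p$ lies between $p^k$ and $q$. Separate convexity gives $x'\succsim p^k$ in the first case and $p\succsim x'$ in the second. Both are false.

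So upper sections are closed along each section of $Y$, and by symmetry so are lower sections. By (c), applied to $\succsim$ and its inverse, all upper and lower sections are closed. If $x\succ y$, choose $z$ strictly between them. Then $\{w\mid w\succ z\}\times\{w\mid z\succ w\}$ is an open neighbourhood of $(x,y)$ contained in $\succ$. Hence $\succ$ is open and $\succsim$ is closed.

Now suppose that (a) fails. Then (1) fails at some point of $Y$, which we take to be $0$. We construct one function that refutes (b), (c) and (d).

*Step 1: locating the defect.* For $s\in\{-1,0,1\}^n$, put
$$Q_s=\{w\mid\operatorname{sgn}w_i=s_i\text{ for all }i\},\qquad B_s=Q_s\cap\overline Y\cap\overline{Q_s\setminus Y}.$$
We claim that $0\in\overline{B_s}$ for some $s$. Otherwise, an open cube $U$ centred at $0$ misses every $B_s$. By connectedness, each $Q_s\cap U$ that meets $\overline Y$ is then contained in $Y$.

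Let $w\in Y\cap U\cap Q_s$ and $w_i\neq0$. Then $w_ie_i\in\overline{Q_s\cap U}\subseteq\overline Y$, so the part in $U$ of the half-axis through $w_ie_i$ lies in $Y$. Let $K_i\subseteq\mathbb R$ consist of $0$ and the half-axes in direction $i$ whose part in $U$ lies in $Y$. Then $Y\cap U\subseteq\prod K_i$, and convexity gives $(\prod K_i)\cap\frac1nU\subseteq Y$. This is (1), a contradiction.

Fix such an $s$, and note that $s\neq0$. Approximating points of $B_s$ that tend to $0$, choose $z^k\in Q_s\setminus Y$ and $y^k\in Y$, both tending to $0$, with
$$\|z^k-y^k\|_1\le\varepsilon_k/2,\qquad \varepsilon_k=\tfrac12\min\{|z^k_i|\mid s_i\ne0\}.$$
A convex set that meets all $2^n$ closed orthants with vertex $z$ contains $z$: take convex combinations that match the coordinates of $z$ one at a time. After passing to a subsequence and reflecting coordinates, we may therefore assume that $(z^k+\mathbb R^n_+)\cap Y=\emptyset$ for all $k$.

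*Step 2: the function.* On $Y$, define
$$\rho_k(w)=\sum_i(z^k_i-w_i)^+,\qquad \phi_k=\min\{1,(2-2\rho_k/\varepsilon_k)^+\},\qquad u=\sup_k\phi_k.$$
The function $u$ is non-decreasing, and $u(y^k)=1$. If $w$ has a negative coordinate, all but finitely many $\phi_k$ vanish on a fixed neighbourhood of $w$. So $u$ is continuous at $w$.

Let $w\in Y\cap\mathbb R^n_+$. For some $j$ we have $w_j<z^k_j$ for infinitely many $k$, which forces $w_j=0$ and $s_j=1$. Hence $\rho_k(w)\ge2\varepsilon_k$ for all $k$, and $u(w)=0$. Every point of a section through $w$ lies either in $\mathbb R^n_+$ or below $w$, so $u$ vanishes on that section.

Thus $u$ is continuous on every section. It is discontinuous at $0$, so (b) fails.

*Step 3: the relation.* Since $\rho_1(0)\ge2\varepsilon_1$, we can choose $p=ty^1$ with $0<t<1$ and $\phi_1(p)=0$. Every point of $[p,y^1]$ has a negative coordinate, because $y^1$ does. Delete the finitely many $k$ with $\phi_k(p)>0$. Then $u$ is continuous on $[p,y^1]$, with end values $0$ and $1$, so $u(Y)=[0,1]$.

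The relation represented by $u$ is therefore order dense. It has separately convex sections, and it is restricted solvable by the intermediate value theorem. Its upper section $\{u=1\}$ is not closed, so (d) fails. The inverse relation refutes (c). ∎

**Lemma 2.** *Suppose that all admissible correspondences into $Y$, on all topological spaces, have open graphs. For each non-empty finite $D\subseteq Y$, let $H(D)\subseteq Y$ be such that every $z\in Y\setminus H(D)$ is omitted by some open, separately convex subset of $Y$ containing $D$. Then every $y\in Y$ has a neighbourhood in $Y$ of the form $H(D)$.*

*Proof.* Suppose not. Direct the pairs $\alpha=(D,V)$, where $V$ is a neighbourhood of $y$ in $Y$, by increasing $D$ and decreasing $V$. Choose $y^\alpha\in V\setminus H(D)$, and an open, separately convex $F(\alpha)\supseteq D$ that omits $y^\alpha$.

Let $X$ consist of these pairs, as isolated points, and a point $\infty$ whose neighbourhoods are the sets containing $\infty$ and a tail. Put $F(\infty)=Y$. Each lower section contains a tail, so $F$ is admissible. But the points $(\alpha,y^\alpha)$ lie outside the graph and converge to $(\infty,y)$. ∎

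*Proof of Theorem 2.* Sufficiency is Lemma 1(i). For necessity, apply Lemma 2 with $H(D)=\operatorname{co}D$, separating by open half-spaces. Some polytope is then a neighbourhood in the convex set $Y$, so $Y$ is finite-dimensional. Replace $E_i$ by $\operatorname{span}Y_i$ and apply Theorem 3. ∎

*Proof of Proposition 1.* For sufficiency, let $y\in F(x)$. Take finitely many compact boxes $B\subseteq Y$ whose union is a neighbourhood of $y$, and discard those that miss $y$. Apply Lemma 1(i) to each $F(\cdot)\cap B$, and intersect the resulting neighbourhoods of $(x,y)$.

For necessity, let $H(D)\subseteq Y$ be the smallest separately convex set containing $D$. We use the grid generated by the coordinates of $D$, as Matoušek and Plecháč (1998) do for a related hull. A *cell* is a product whose factors are grid values or closed intervals between consecutive grid values.

Let $H'\supseteq D$ be the union of the cells contained in $H(D)$. If $p,q\in H'$ differ only in coordinate $i$, their smallest cells have the form $I\times R$ and $I'\times R$. Then $\operatorname{co}(I\cup I')\times R$ lies in $H(D)$ and is a union of cells. So $H'$ is separately convex, and $H(D)=H'$ is a finite union of boxes.

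Let $z\notin H(D)$. Let $\theta_i$ send the open $\varepsilon$-interval around each grid value to that value, and fix all other numbers. For small $\varepsilon$, each $\theta_i$ is well defined and non-decreasing, and $\theta=(\theta_i)$ fixes $D$ and $z$. The set $\theta^{-1}(H(D))$ is separately convex, contains $D$ and omits $z$. It is open, because for $w$ in it and $w'$ near $w$, the point $\theta(w')$ lies in the smallest cell containing $\theta(w)$. Intersect this set with $Y$ and apply Lemma 2. ∎

We now prepare for Theorem 3. The following notion abstracts Example 2 and GKU's quarter disk.

**Definition 2.** An *obstruction* at $y\in Y$ is a sequence of sets $S_k\subseteq Y$ such that:

- (O1) each $Y\setminus S_k$ is separately open and separately convex;
- (O2) there are points $y^k\to y$ with $y^k\in S_k$ for all large $k$;
- (O3) each point of some neighbourhood of $y$ in $Y$ lies in only finitely many $S_k$.

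The obstruction is *convex* if each $Y\setminus S_k$ is open in $Y$ and convex.

**Lemma 3.** *If a convex set $Y$ has an obstruction, it carries an admissible, asymmetric and transitive relation whose graph is not open. If the $S_k$ are closed in $Y$, this relation has open upper sections.*

*Proof.* By (O2) and (O3), there is $x\in Y\setminus\{y\}$. Choose disjoint sets $O\ni x$ and $V\ni y$, open in $Y$, such that $V$ is convex and (O3) holds on $V$. On the segment $[x,y]$, choose distinct points $x^k\in O\setminus\{x\}$ converging to $x$.

Put $P(x^k)=V\setminus S_k$, put $P=V$ at all other points of $O$, and put $P=\emptyset$ outside $O$. Each lower section is empty or is $O$ with finitely many points removed. So $P$ is admissible. Its graph lies in $O\times V$, so it is asymmetric and vacuously transitive. The graph contains $(x,y)$, but not $(x^k,y^k)$ for large $k$. ∎

In the next two lemmas, $Y$ is a convex subset of a metrizable locally convex space $M$, with $0\in Y$. Closures are taken in $M$. We put $K=\mathbb R_+Y$, and fix a decreasing base $(U_k)$ of open convex neighbourhoods of $0$.

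We use the following observation. If $f,h_1,h_2,\dots$ are continuous affine functions with $h_j\ge0$ on $Y$, then
$$\Big\{w\in Y\;\Big|\; f(w)\ge\sum_jh_j(w)\Big\}\ \text{ is closed in $Y$, and its complement in $Y$ is convex.}\tag{2}$$
Indeed, the sum is lower semicontinuous and affine, with values in $[0,\infty]$.

**Lemma 4.** *If $Y$ has no convex obstruction at $0$, then $\overline Y\cap U_k=\overline K\cap U_k$ for some $k$.*

*Proof.* Suppose not. Then each open set $U_k\setminus\overline Y$ contains a point $v$ of $K$. Let $b$ be the last point of $[0,v]$ in $\overline Y$, and put $\eta_k=2^{-k-2}$. Since $b\neq0$, we have $(1+\eta_k)b\notin\overline Y$. So some continuous linear $f$ satisfies
$$f(b)\le\sigma:=\sup_Yf<(1+\eta_k)f(b).$$
Then $\sigma>0$. The affine function $g_k=1-f/\sigma$ is non-negative on $Y$, with $g_k(0)=1$ and $g_k(b)<\eta_k$. As $b\in\overline Y\cap U_k$, the set $T_k=\{w\in Y\mid g_k(w)\le\eta_k\}$ meets $U_k$.

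Every subsequence of $(T_k)$ satisfies (O2) and consists of closed sets with convex complements, so it violates (O3). That is, every neighbourhood of $0$ in $Y$ contains a point lying in infinitely many members of the subsequence.

We can therefore choose recursively points $w^i\in Y\cap U_i$, infinite sets $N_1\supseteq N_2\supseteq\cdots$ of integers, and indices $k_1<k_2<\cdots$ with $k_i\in N_i$, such that
$$g_{k_j}(w^i)>\tfrac34\quad(j<i),\qquad w^i\in T_k\quad(k\in N_i).$$
Put $h_j=g_{k_j}$. For $j\ge i$ we have $k_j\in N_i$, so $\sum_{j\ge i}h_j(w^i)\le\frac14$. Hence, for $i\ge2$, the point $w^i$ belongs to
$$S_i=\Big\{w\in Y\;\Big|\; h_{i-1}(w)\ge\tfrac12+\sum_{j\ge i}h_j(w)\Big\}.$$
If $w$ lies in one of these sets, then $h_j(w)\to0$, so $w$ lies in only finitely many of them. By (2), $(S_i)$ is a convex obstruction, a contradiction. ∎

**Lemma 5.** *If $Y$ spans $M$ and has no convex obstruction at $0$, then $\overline K$ is a polyhedral cone in $M$.*

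*Proof.* Let $K^*$ be the cone of continuous linear functionals on $M$ that are non-negative on $K$. By the separation theorem, it suffices to show that $K^*$ is finitely generated. Assume $K^*\neq\{0\}$.

*Step 1: for every sequence $(g_j)$ in $K^*$, there are $N$ and constants $c_j$ such that $g_j\le c_j(g_1+\dots+g_N)$ on $K$ for all $j$.*

Otherwise, suitable partial sums $h_0\le h_1\le\cdots$ have the property that no multiple of $h_{k-1}$ dominates $h_k$ on $K$. We choose positive numbers $\alpha_k,m_k,\delta_k$ and points $u^k$ recursively for $k\geq1$. First choose $\alpha_k$, and then $m_k$, so that
$$\alpha_kh_k(u^l)\le2^{-k}\delta_l\quad\text{and}\quad\alpha_km_k\delta_l\ge1\qquad(l<k).$$
Then use homogeneity to choose $u^k\in Y\cap U_k$ with
$$2\delta_k:=h_k(u^k)-m_kh_{k-1}(u^k)>0.$$
Define
$$S_k=\Big\{w\in Y\;\Big|\; h_k(w)\ge\delta_k+m_kh_{k-1}(w)+\sum_{j>k}\alpha_jh_j(w)\Big\}.$$
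Since $\sum_{j>k}\alpha_jh_j(u^k)\le\delta_k$, we have $u^k\in S_k$. If $w\in S_l\cap S_k$ with $l<k$, then
$$\alpha_kh_k(w)\ge\alpha_km_kh_{k-1}(w)\ge\alpha_km_kh_l(w)\ge\alpha_km_k\delta_l\ge1.$$
But $w\in S_l$ makes $\sum_j\alpha_jh_j(w)$ converge. So this happens for only finitely many $k$. By (2), $(S_k)$ is a convex obstruction, a contradiction.

*Step 2: a compact base.* If $\operatorname{span}K^*$ is finite-dimensional, let $(g_j)_{j\in J}$ be a basis of it drawn from $K^*$, and let $g=\sum_jg_j$. Otherwise, let $(g_j)_{j\in J}$, with $J=\mathbb N$, be linearly independent in $K^*$, and let $g=g_1+\dots+g_N$ be given by Step 1. In both cases $0\le g_j\le c_jg$ on $K$ for some constants $c_j$.

Put $G=(g_j):M\to\mathbb R^J$. Let $B$ be the closure of $\{G(w)\mid w\in K,\ g(w)=1\}$ in the product topology. It is non-empty, convex, compact and metrizable. Moreover $G(K)\subseteq\mathbb R_+B$, because $G$ vanishes at the points of $K$ where $g$ does.

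Suppose that $B$ has infinitely many extreme points. Choose infinitely many pairwise disjoint open subsets of $B$, each containing one. By Choquet's lemma, the open slices containing an extreme point of a compact convex set form a neighbourhood base at that point (Choquet, 1969, Proposition 25.13). So there are pairwise disjoint non-empty slices $\{b\in B\mid\ell_k(b)>t_k\}$, with $\ell_k$ continuous and linear.

Put $f_k=\ell_k\circ G-t_kg$. If $w\in K$ and $f_k(w)>0$, then $g(w)>0$ and $G(w)/g(w)$ lies in the $k$-th slice. So the sets $K\cap\{f_k>0\}$ are pairwise disjoint, and they are non-empty by the definition of $B$. Choose $u^k\in Y\cap U_k$ with $f_k(u^k)>0$. The sets $\{w\in Y\mid f_k(w)\ge f_k(u^k)\}$ form a convex obstruction, a contradiction.

By the Krein–Milman theorem, $B$ is therefore a polytope. So $G(M)=\operatorname{span}G(K)$ is finite-dimensional, and linear independence forces $J$ to be finite. Then $K^*$ consists of the functionals $\sum a_jg_j$ such that $a\cdot b\ge0$ for each vertex $b$ of $B$. This is a finite-dimensional polyhedral cone, so it is finitely generated. ∎

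*Proof of Theorem 3.* Lemma 1(ii) shows that (c) implies (a). Since $Y$ is metrizable, (a) implies (b).

Assume (b). By Lemma 3, $Y$ has no obstruction. Let $M$ be the direction space of $Y$. Fix a point of $Y$ and translate it to $0$. By Lemmas 4 and 5, $\overline Y$ agrees near $0$ with a polyhedral cone
$$\Gamma=\overline K=\{d\in M\mid g_1(d),\dots,g_m(d)\ge0\}.$$
We may assume that none of these inequalities is redundant.

*Step 1: $Y$ itself agrees with $\Gamma$ near $0$.* For $J\subseteq\{1,\dots,m\}$, put
$$M^J=\{d\in M\mid g_j(d)=0\text{ for all }j\in J\},\qquad Y^J=Y\cap M^J,\qquad h=\sum_{j\in J}g_j.$$
Then $h\ge0$ on $Y$, and $Y^J=Y\cap\{h=0\}$.

We claim that $\mathbb R_+Y^J$ is dense in $\Gamma\cap M^J$. Otherwise there are $d\in\Gamma\cap M^J$ and a continuous linear $f$ with $f(d)=1$ and $f\le0$ on $Y^J$. Put
$$S_k=\{w\in Y\mid f(w)\ge\tfrac1{2k}+kh(w)\}.$$
For large $k$, the point $d/k$ lies in $\overline Y$ and satisfies this inequality strictly. So $S_k$ has points arbitrarily close to $d/k$. A point of $Y$ lies in no $S_k$ if $h$ vanishes there, and in finitely many otherwise. This is an obstruction, which proves the claim.

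Next, a convex obstruction $(S_k)$ for $Y^J$ at $0$ would also be one for $Y$. Indeed, $Y^J$ is closed in $Y$, and $Y\setminus S_k=(Y\cap\{h>0\})\cup(Y^J\setminus S_k)$ is convex. So Lemma 4 applies to $Y^J$. As there are finitely many $J$, one open neighbourhood $U$ of $0$ satisfies
$$\overline{Y^J}\cap U=\Gamma\cap M^J\cap U\quad\text{for all }J.$$

Let $d\in\Gamma\cap U$ and $J=\{j\mid g_j(d)=0\}$. Then $d$ is interior to $\overline{Y^J}$ relative to $M^J$. We finish with Jameson's (1972) series argument. Choose a base $(W_k)$ of symmetric convex neighbourhoods of $0$ in $M^J$, decreasing in $k$, with $d+2W_1\subseteq\overline{Y^J}$. Starting from $r_0=0$, choose $a^k\in Y^J$ such that
$$r_k:=d+2r_{k-1}-a^k\in W_k.$$
Then $\sum_{j\le k}2^{-j}(d-a^j)=2^{-k}r_k\to0$. Thus $d=\sum_j2^{-j}a^j$, and CS-closedness gives $d\in Y$.

*Step 2: $M$ is barrelled.* By Step 1, $Y$ has an interior point in $M$. For this step only, take that point as the origin. Suppose that $T\subseteq M$ is closed, convex, symmetric and absorbing, but not a neighbourhood of $0$. Choose $d^k\to0$ with $d^k\notin kT$. Choose continuous linear $f_k$ with $|f_k|\le1$ on $T$ and $f_k(d^k)>k$. Since $T$ is absorbing, $(f_k)$ is pointwise bounded. So the sets $\{w\in Y\mid f_k(w)\ge k\}$ form an obstruction, a contradiction.

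*Step 3: $M$ is a product.* Put $M_i=\{e\in E_i\mid(e,0_{-i})\in M\}$ and $M'=\prod M_i\subseteq M$. If $M'\ne M$, choose $d\in Y\setminus M'$ and put $S_k=Y\cap(d/k+M')$. These sets are pairwise disjoint, and $d/k\in S_k$. Each section of $Y$ lies in a single coset of $M'$, so it is contained in $S_k$ or disjoint from it. This is an obstruction.

Hence $M=\prod M_i$. Each $M_i$ is the direction space of $Y_i$, and it is barrelled as a quotient of $M$.

*Step 4: $\Gamma$ is a product.* Let $g$ be one of the $g_j$, and write $g(d)=\sum_i\gamma_i(d_i)$ with $\gamma_i$ a functional on $M_i$. Suppose that two of the $\gamma_i$ are non-zero, say $\gamma_1$ and $\gamma_2$. Then $d\mapsto\gamma_1(d_1)$ is not a multiple of $g$, so it does not vanish on $\ker g$.

By irredundancy, some point has $g<0$ and satisfies the other inequalities. Mixing it with an interior point of $\Gamma$ gives a point of $\ker g$ that satisfies the other inequalities strictly. So $\Gamma\cap\ker g$ spans $\ker g$. By Step 1, there is then $d\in Y$ with $g(d)=0$ and $\gamma_1(d_1)\ne0$. Put
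$$S_k=\{w\in Y\mid\gamma_i(w_i)=\gamma_i(d_i)/k\text{ for all }i\}.$$
These sets are closed and pairwise disjoint, and $d/k\in S_k$. If a section of $Y$ meets $S_k$, its points in $S_k$ are exactly those where $g=0$. Its remaining points are those where $g>0$, and they form a convex set. So $(S_k)$ is an obstruction, a contradiction.

Each $g_j$ therefore depends on a single factor. Thus (1) holds at every point of $Y$, and (c) follows.

Finally, all obstructions used above consist of closed sets, except possibly the one in Step 3. That one does too when $\operatorname{aff}Y$ is closed. Lemma 3 then gives the last assertion of the theorem. ∎

*Proof of Corollary 1.* Apply Theorem 3 with $n=1$. We need only check that the direction space $M$ of a closed, locally polyhedral set $Y$ in a Fréchet space is barrelled. Translate so that $V\cap M\subseteq Y$ for an open neighbourhood $V$ of $0$. Then $V\cap\overline M\subseteq\overline Y=Y\subseteq M$. So $M$ is closed, and hence is a Fréchet space. ∎

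*Proof of Corollary 2.* If a compact convex set is locally polyhedral, its affine hull is locally compact, and hence finite-dimensional. So Theorem 3 applies.

If Shafer's lemma holds on a closed convex cone, Lemmas 3 and 5 show that the cone is polyhedral in its span. The common kernel of the finitely many defining functionals lies in the cone. If the cone contains no line, this kernel is $\{0\}$, and the span is finite-dimensional.

Lemma 3 does not use metrizability. Lemma 5 uses only that the $U_k$ are absorbing and that $u^k\in U_k$ implies $u^k\to0$. In a topology coarser than a norm topology, the norm balls of radius $1/k$ have both properties. ∎

*Proof of Corollary 3.* Let $n\ge2$, the case $n=1$ being trivial, and let index $1$ be the exempted one. Since $Y$ is open in $\prod Y_i$, the given set is the graph of an admissible correspondence $Y_1\twoheadrightarrow Y_2\times\dots\times Y_n$. It is open by Lemma 1(ii).

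For a relation as in Theorem 1(c), the sets $\{y\mid y\succ x\}$ are separately open. They are also separately convex in $n-1$ indices: if $a\succsim b\succ x$ and $a,b$ lie in a relevant section, every mixture of $a$ and $b$ is at least as good as $b$. So these sets are open, and the lower sections are closed. ∎

*Verification of Example 3.* The hyperplane $H=\ker\varphi$ is dense in $E$. It is barrelled, as is every subspace of finite codimension in a barrelled space (Dieudonné, 1952). For each $w\in Y$ we have $w+H\subseteq Y$.

Let $F$ be admissible on a first countable space, and let $y\in F(x)$. Apply Lemma 1(ii) to $F(\cdot)\cap(y+H)$, with range $y+H$. This gives an open ball $B\ni y$ such that $B\cap(y+H)\subseteq F(x')$ for all $x'$ near $x$. For such $x'$ we have $B\subseteq\overline{F(x')}$.

Let $w\in B\cap Y$. The set $F(x')\cap(w+H)$ is convex, open in $w+H$, and dense in $F(x')$. So $w$ is interior to its closure in $w+H$. An open convex set is the interior of its closure, so $w\in F(x')$. Thus $B\cap Y\subseteq F(x')$ for all $x'$ near $x$, and the graph is open. ∎
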